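\documentclass[12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb,mathtools}
\usepackage[margin=30truemm]{geometry}
\usepackage{hyperref}

\renewcommand{\epsilon}{\varepsilon}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

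\title[Polynomial Patterns in Piatetski-Shapiro Sequences]{A Short Proof of the Density Formula for Polynomial Patterns in Piatetski-Shapiro Sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $d<\alpha<d+1$. Saito and Yoshida showed that the integers $n$ for which $(\fl{(n+rj)^\alpha})_{j=0}^{k-1}$ is a polynomial in $j$ of degree at most $d$ have an asymptotic density, equal to the volume of a polytope. They proved the same for a class of functions in Hardy fields. We give a short proof for that whole class, which needs only Weyl's criterion and calculus, and we improve the lower bound for the volume. The argument also yields an asymptotic formula when the common difference $r$ varies, as Saito and Yoshida expected. For $d=1$, a separate count without exponential sums improves their error term.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

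\textit{Notations.}---%
We write $\N=\{1,2,\ldots\}$, and $\cI_\Z$ for the set of integers in an interval $\cI$. The integer part $\fl{\cdot}$ and the fractional part $\{\cdot\}$ act on vectors entrywise. Lebesgue measure is denoted by $\mu$. We put $e(x)=\exp(2\pi\sqrt{-1}\,x)$ and $\Delta_rf(x)=f(x+r)-f(x)$.

\textit{Motivation and introduction.}---%
Fix integers $d\ge1$ and $k\ge d+2$ throughout. Let $\cP_{k,d}$ consist of the strictly increasing sequences $(a(j))_{j=0}^{k-1}$ in $\N$ that agree with a polynomial in $j$ of degree at most $d$. The members of $\cP_{k,1}$ are the $k$-term arithmetic progressions ($k$-APs). Saito and Yoshida \cite{SY} found how often such patterns occur in the Piatetski-Shapiro sequence $(\fl{n^\alpha})_{n=1}^\infty$. Their answer involves the polytope
\[
\cC_{k,d+1}=\biggl\{(y_i)_{i=0}^d\in\R^{d+1}: 0\le\sum_{i=0}^d\binom{j}{i}y_i<1\ \text{ for all } j\in[0,k)_\Z\biggr\}.
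\]

\begin{theorem}\label{PS}
If $d<\alpha<d+1$ and $r\in\N$, then the set of $n\in\N$ with $(\fl{(n+rj)^\alpha})_{j=0}^{k-1}\in\cP_{k,d}$ has asymptotic density $\mu(\cC_{k,d+1})$. Moreover,
\begin{equation}\label{lb}
\mu(\cC_{k,d+1})\ge\prod_{i=1}^d\binom{d}{i}\binom{k-1}{i}^{-1}.
\end{equation}
\end{theorem}

This is \cite[Theorem~1.1]{SY}, except that the lower bound there lacks the factors $\binom di$. The purpose of this paper is to give a simpler proof of it and of its Hardy field version (Theorem~\ref{density}).

\begin{corollary}[{\cite[Corollary~1.2]{SY}}]\label{AP}
For $d=1$, the density is $1/(k-1)$.
\end{corollary}
\begin{proof}[Proof of Corollary~$\ref{AP}$ assuming Theorem~$\ref{PS}$]
The conditions with $j=0$ and $j=k-1$ imply the others, and they define a parallelogram of area $1/(k-1)$.
\end{proof}

As in \cite{SY}, we reduce the problem to uniform distribution modulo $1$. The proof there works with the Taylor coefficients of $f(x)=x^\alpha$. It takes their uniform distribution from Boshernitzan's theorem \cite{Bo} and changes basis by Stirling numbers. It then cuts perturbed polytopes into lattice translates, and proves the lower and upper estimates by separate arguments.

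We work with the values $f(n),f(n+r),\ldots,f(n+dr)$ instead. Interpolation at $0,1,\ldots,d$ preserves integrality, so one identity, \eqref{key} below, decides whether the pattern occurs. The resulting polytope already lies in the unit cube. The uniform distribution is proved directly on short intervals, where $f^{(d+1)}$ is almost constant. Thus the change of basis, the translates, the two separate estimates and Boshernitzan's theorem are all unnecessary. The bound \eqref{lb} comes from Vandermonde's identity.

The argument allows $r$ to grow with $n$, and therefore also gives the following.

\begin{theorem}\label{PSvar}
There is a constant $\kappa_{k,d}>0$ such that, whenever $d<\alpha<d+1$, the number of $k$-APs $P\subset[1,N]_\Z$ with $(\fl{n^\alpha})_{n\in P}\in\cP_{k,d}$ is
\[
\frac{\kappa_{k,d}+o(1)}{\bigl(\alpha(\alpha-1)\cdots(\alpha-d)\bigr)^{1/(d+1)}}\cdot\frac{N^{2-\alpha/(d+1)}}{2-\alpha/(d+1)}\qquad(N\to\infty).
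\]
\end{theorem}

The order of magnitude is \cite[Theorem~1.3]{SY}. The existence of an asymptotic constant was left open in \cite[Section~6]{SY}.

\textit{Related work.}---%
As noted in \cite{SY}, the existence of infinitely many of these patterns follows from the work of Frantzikinakis and Wierdl \cite{FW}. The joint distribution of neighboring values of $f$ is also known from ergodic theory. Bergelson, Moreira and Richter \cite[Lemma~2.10]{BMR} determined the distribution of the finite differences of $f$ for weighted averages, and went on to study the differences of $\fl{f}$. Frantzikinakis \cite[Theorem~1.1]{Fr2} described the Furstenberg systems of Hardy field sequences modulo $1$, using Boshernitzan's theorem. These results are the closest to Step~1 in Section~\ref{proofs}. Yoshida \cite{Yo} continued the method of \cite{SY} on shorter intervals for $d=1$, and Reilly \cite{Re} gave a new proof of Boshernitzan's theorem. We use none of these results.

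Our tools are classical. Lemma~\ref{expsum} is a qualitative derivative test in the tradition of Fej\'er, Kusmin--Landau and van der Corput, and its inductive step is van der Corput's differencing; see \cite[Chapter~1]{KN}. Splitting an average along a Hardy field function into short intervals is standard; see, e.g., \cite{Fr1}. The polynomials in Lemma~\ref{volume} form the discrete Bernstein basis \cite{Sa}, and the idea of bounding the volume through convex combinations appears in \cite[Lemma~4.1]{SY}.

\section{Main results for Hardy fields}\label{results}

The symbols $O$, $o$, $\ll$, $\asymp$ and $\sim$ have their usual meanings, and $g_1\prec g_2$ means $g_2(x)/g_1(x)\to+\infty$. Two real functions have the same \textit{germ} if they agree for all large $x$.

\begin{definition}
A Hardy field is a field of germs of differentiable real functions that contains the derivative of each of its elements. We write $f\in\cH$ if the germ of $f$ lies in some Hardy field.
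\end{definition}

In the four theorems below, $n_0\in\N$, and $f\colon[n_0,\infty)\to\R$ is a function in $\cH$ with
\begin{equation}\label{growth}
x^d\log x\prec f(x)\prec x^{d+1}.
\end{equation}
The further assumption $\inf f'\ge1$ of \cite{SY} is not needed. For $r\in\N$, put
\[
\cQ_r=\{n\in[n_0,\infty)_\Z:(\fl{f(n+rj)})_{j=0}^{k-1}\in\cP_{k,d}\}.
\]

\begin{theorem}\label{density}
For every $r\in\N$,
\[
\lim_{N\to\infty}\frac{\#(\cQ_r\cap[1,N])}{N}=\mu(\cC_{k,d+1}),
\]
and this number satisfies \eqref{lb}.
\end{theorem}

This is the main theorem. It contains Theorem~\ref{PS} and \cite[Theorem~2.2]{SY}, and its proof is complete at the end of Section~\ref{proofs}. The next three theorems strengthen \cite[Theorems~2.3--2.5]{SY} and are proved in Section~\ref{further}.

\begin{theorem}\label{variable}
Let $T(N)$ be the number of $k$-APs $P\subset[n_0,N]_\Z$ with $(\fl{f(n)})_{n\in P}\in\cP_{k,d}$. There is $\kappa_{k,d}>0$, independent of $f$, such that for any sufficiently large fixed $x_0$,
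\[
T(N)\sim\kappa_{k,d}\int_{x_0}^Nf^{(d+1)}(x)^{-1/(d+1)}\,dx\asymp_{k,d}Nf^{(d+1)}(N)^{-1/(d+1)}\qquad(N\to\infty).
\]
\end{theorem}

Theorem~\ref{PSvar} is the case $f(x)=x^\alpha$.

\begin{theorem}\label{speed}
If $d=1$ and $r\in\N$, then
\[
\#(\cQ_r\cap[1,N])=\frac{N}{k-1}+O_{f,k,r}\Bigl(f'(N)+\frac1{f''(N)}\Bigr)\qquad(N\to\infty).
\]
\end{theorem}

For $f(x)=x^\alpha$, the error in the density is thus $O(N^{\alpha-2}+N^{1-\alpha})$. This is smaller than the bound in \cite[Theorem~2.4]{SY} for every $\alpha\in(1,2)$.

\begin{theorem}\label{gaps}
For every $r\in\N$, there is $C>0$ such that $\cQ_r$ meets the interval $[N,N+C/f^{(d+1)}(N)]$ for all large $N\in\N$.
\end{theorem}

\section{Uniform distribution modulo $1$ on short intervals}\label{ud}

We use Weyl's criterion in the following form.

\begin{lemma}[Weyl]\label{Weyl}
Let $X_1,X_2,\ldots$ be non-empty finite families of points of $\R^{d+1}$. Suppose that for each non-zero $\bh\in\Z^{d+1}$, the average of $e(\langle\bh,\bx\rangle)$ over $\bx\in X_\nu$ tends to $0$. Then, for each Jordan measurable $A\subset[0,1)^{d+1}$, the proportion of $\bx\in X_\nu$ with $\{\bx\}\in A$ tends to $\mu(A)$.
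\end{lemma}

The usual proof \cite[Chapter~1]{KN} applies: averages converge to integrals for trigonometric polynomials, hence for continuous periodic functions, hence for Riemann integrable ones. The next lemma is the only estimate of exponential sums that we need.

\begin{lemma}\label{expsum}
Fix $s\in\N$. Consider a sequence of data $N,L\in\N$, $\lambda\in\R$ and $s$-times differentiable $g\colon[N,N+L]\to\R$, along which
\[
\lambda\to0,\qquad|\lambda|L\to\infty,\qquad g^{(s)}(x)=(1+o(1))\lambda\ \text{ uniformly in }x.
\]
Then $S\coloneqq\sum_{N\le n<N+L}e(g(n))=o(L)$.
\end{lemma}
\begin{proof}
If $s=1$, the mean value theorem gives
\[
e(g(n+1))-e(g(n))=2\pi\sqrt{-1}\,\lambda\bigl(e(g(n))+o(1)\bigr).
\]
Summing over $n$, we get $S=O(1/|\lambda|)+o(L)=o(L)$.

Let $s\ge2$, and fix $H\in\N$. Up to an error $O(H)=o(L)$, the sum $S$ equals $\sum_{N\le n<N+L-H}H^{-1}\sum_{a=1}^He(g(n+a))$. By the Cauchy--Schwarz inequality,
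\[
|S|^2\le\frac{L}{H^2}\sum_{a,b=1}^H\ \sum_{N\le n<N+L-H}e\bigl(g(n+a)-g(n+b)\bigr)+o(L^2).
\]
For $a\ne b$, the $(s-1)$-st derivative of $g(x+a)-g(x+b)$ is $(1+o(1))(a-b)\lambda$, so the inner sum is $o(L)$ by induction. Hence $\limsup|S/L|^2\le1/H$, and $H$ is arbitrary.
\end{proof}

For $\bu=(u_i)_{i=0}^d\in\R^{d+1}$, let $p_\bu$ be the polynomial of degree at most $d$ with $p_\bu(i)=u_i$ for $i\in[0,d]_\Z$. Newton's formula reads
\[
p_\bu(x)=\sum_{i=0}^dy_i\binom xi,\qquad y_i=\sum_{l=0}^i(-1)^{i-l}\binom il u_l.
\]
In particular, $p_\bu$ is integer-valued on $\Z$ if $\bu\in\Z^{d+1}$. For $t\ge0$, define
\[
\cD(t)=\biggl\{\bu\in\R^{d+1}:0\le p_\bu(j)+t\binom j{d+1}<1\ \text{ for all }j\in[0,k)_\Z\biggr\}
\]
and $V(t)=\mu(\cD(t))$. The conditions with $j\le d$ say that $\bu\in[0,1)^{d+1}$. The map $\bu\mapsto(y_i)_{i=0}^d$ has determinant $1$ and takes $\cD(0)$ onto $\cC_{k,d+1}$, so
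\begin{equation}\label{V0}
V(0)=\mu(\cC_{k,d+1}).
\end{equation}

The following proposition does not involve Hardy fields. Theorem~\ref{density} needs only the case where $r$ is constant and $t=0$.

\begin{proposition}\label{local}
Suppose that $\varphi\coloneqq f^{(d+1)}$ exists on some interval $[x_0,\infty)$, and that on this interval
\begin{itemize}
\item[(A1)] $\varphi(x)$ is positive and decreases to $0$, while $x\varphi(x)$ increases to $\infty$;
\item[(A2)] $f\ge1$ and $f'\ge1$.
\end{itemize}
Let $(N,L,r)$ run through a sequence in $\N^3$ along which
\begin{equation}\label{range}
N\to\infty,\qquad L/N\to0,\qquad L\varphi(N)\to\infty,\qquad r^{d+1}\varphi(N)\to t<\infty.
\end{equation}
Then $\#(\cQ_r\cap[N,N+L))/L\to V(t)$.
\end{proposition}

\begin{proof}[Proof of Theorem~$\ref{density}$ assuming Proposition~$\ref{local}$]
We first check (A1) and (A2). A non-zero element of a Hardy field is continuous and invertible, so it eventually has constant sign. Applied to derivatives, this shows that every element is eventually monotone. By \eqref{growth}, the germ $\varphi$ is non-zero, so $w=1/\varphi$ lies in the field. The function $(x^2(w/x)')'=xw''$ eventually has constant sign or vanishes, and hence so does $(w/x)'$. Thus both $\varphi$ and $x\varphi=x/w$ are eventually monotone, and have limits in $[-\infty,\infty]$. L'H\^opital's rule, in the form where only the denominator must diverge, now gives
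\[
\lim_{x\to\infty}\varphi(x)=(d+1)!\lim_{x\to\infty}\frac{f(x)}{x^{d+1}}=0,\qquad
\lim_{x\to\infty}x\varphi(x)=d!\lim_{x\to\infty}\frac{f(x)}{x^d\log x}=\infty,
\]
and likewise $\lim f'(x)=\lim f(x)/x=\infty$. So (A1) and (A2) hold for a large integer $x_0$.

Divide $[x_0,\infty)$ into consecutive blocks
\begin{equation}\label{blocks}
\cI_\nu=[N_\nu,N_\nu+L_\nu),\qquad L_\nu=\bigl\lceil(N_\nu/\varphi(N_\nu))^{1/2}\bigr\rceil.
\end{equation}
By (A1), the triples $(N_\nu,L_\nu,r)$ satisfy \eqref{range} with $t=0$. Hence the proportion of the integers in $\cI_\nu$ that lie in $\cQ_r$ tends to $V(0)$. Since $L_\nu=o(N_\nu)$, the set $\cQ_r$ has density $V(0)$. Now apply \eqref{V0}. The bound \eqref{lb} is Lemma~\ref{volume} below.
\end{proof}

\section{Proofs of Proposition~\ref{local} and the volume bound}\label{proofs}

\begin{proof}[Proof of Proposition~$\ref{local}$]
Condition (A1) gives
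\begin{equation}\label{slow}
(x/y)\varphi(x)\le\varphi(y)\le\varphi(x)\qquad(x_0\le x\le y).
\end{equation}
Also, $L=o(N)$ and $r\ll\varphi(N)^{-1/(d+1)}=o(N)$. Therefore $\varphi(x)=(1+o(1))\varphi(N)$ uniformly on $[N,N+L+kr]$. For $n\in[N,N+L)_\Z$, put $\bx_n=(f(n+ri))_{i=0}^d$.

\smallskip
\noindent\textbf{Step 1.} We show that the points $\bx_n$ satisfy the hypothesis of Lemma~\ref{Weyl}. Given a non-zero $\bh\in\Z^{d+1}$, factor
\[
\sum_{i=0}^dh_iX^i=(X-1)^m\sum_{l=0}^{d-m}q_lX^l,\qquad q\coloneqq\sum_lq_l\in\Z\setminus\{0\}.
\]
Then $\langle\bh,\bx_n\rangle=g(n)$, where $g(x)=\sum_lq_l\Delta_r^mf(x+rl)$. By the mean value theorem, there are $\xi_l\in[x,x+dr]$ with
\[
g^{(d+1-m)}(x)=r^m\sum_lq_l\varphi(\xi_l)=(1+o(1))\lambda,\qquad\lambda\coloneqq qr^m\varphi(N).
\]
Since $\varphi(N)\le|\lambda|\ll\varphi(N)^{1/(d+1)}$, Lemma~\ref{expsum} applies and gives $\sum_ne(g(n))=o(L)$.

\smallskip
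\noindent\textbf{Step 2.} We decide when $n\in\cQ_r$. By (A2), the sequence $(\fl{f(n+rj)})_{j=0}^{k-1}$ is positive and strictly increasing. The only polynomial of degree at most $d$ that can represent it is $p_{\fl{\bx_n}}$, which is integer-valued. Hence
\[
n\in\cQ_r\iff0\le f(n+rj)-p_{\fl{\bx_n}}(j)<1\ \text{ for all }j\in[0,k)_\Z.
\]
Lagrange's remainder formula for interpolation gives $f(n+rj)-p_{\bx_n}(j)=\binom j{d+1}r^{d+1}\varphi(\xi)$ for some $\xi\in[n,n+kr]$. As $p_\bu$ is linear in $\bu$, we obtain, uniformly in $n$,
\begin{equation}\label{key}
f(n+rj)-p_{\fl{\bx_n}}(j)=p_{\{\bx_n\}}(j)+t\binom j{d+1}+o(1).
\end{equation}

For $\epsilon>0$, let $\cE$ be the set of $\bu\in[0,1)^{d+1}$ such that $p_\bu(j)+t\binom j{d+1}$ is within $\epsilon$ of $0$ or $1$ for some $j\in[0,k)_\Z$. Each linear form $\bu\mapsto p_\bu(j)$ equals $1$ at $(1,\ldots,1)$, so $\cE$ is a union of $2k$ slabs of volume $O(\epsilon)$. By \eqref{key}, the conditions $n\in\cQ_r$ and $\{\bx_n\}\in\cD(t)$ are eventually equivalent unless $\{\bx_n\}\in\cE$. Lemma~\ref{Weyl}, applied to $\cD(t)$ and $\cE$, yields
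\[
\#(\cQ_r\cap[N,N+L))/L=V(t)+O(\epsilon)+o(1).
\]
Let $\epsilon\to0$.
\end{proof}

\begin{lemma}\label{volume}
We have $V(0)\ge\prod_{i=1}^d\binom di\binom{k-1}i^{-1}$.
\end{lemma}
\begin{proof}
Consider the polynomials of degree $d$
\[
b_i(x)=\binom xi\binom{k-1-x}{d-i}\binom{k-1}d^{-1}\qquad(i\in[0,d]_\Z).
\]
At each $j\in[0,k)_\Z$ they are non-negative, and their sum is $1$ by Vandermonde's identity. So $\sum_iw_ib_i(j)\in[0,1)$ whenever $\bw\in[0,1)^{d+1}$. This means that the linear map $\bw\mapsto(\sum_iw_ib_i(j))_{j=0}^d$ sends the unit cube into $\cD(0)$. Its matrix is triangular, since $b_i(j)=0$ for $j<i$, and its diagonal entries are $b_i(i)=\binom di\binom{k-1}i^{-1}$.
\end{proof}

This completes the proof of Theorems~\ref{PS} and \ref{density}.

\section{Further analysis: varying differences, error terms and gaps}\label{further}

We keep $x_0$, $\varphi$ and the blocks \eqref{blocks} from the proof of Theorem~\ref{density}.

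\begin{proof}[Proof of Theorem~$\ref{variable}$]
Put $R(x)=\varphi(x)^{-1/(d+1)}$, which increases to $\infty$. By \eqref{slow},
\begin{equation}\label{size}
NR(N)/4\le\int_{x_0}^NR(x)\,dx\le NR(N)\qquad(N\ge2x_0).
\end{equation}
The function $V$ is continuous, because $\cD(t)$ and $\cD(t')$ differ only inside the set $\cE$ of Step~2 when $t'$ is close to $t$. A $(d+1)$-st difference of numbers in $[0,1)$ is less than $2^d$, while that of $j\mapsto p_\bu(j)+t\binom j{d+1}$ equals $t$. Thus $V(t)=0$ for $t\ge2^d$. Since $V(0)>0$,
\[
\kappa_{k,d}\coloneqq\int_0^\infty V(v^{d+1})\,dv=\int_0^2V(v^{d+1})\,dv
\]
is positive and finite.

Next we bound $r$. Let $n\in\cQ_r$ be large, and put $y=n+(d+1)r$. The $(d+1)$-st difference of the integer parts vanishes, so only the fractional parts contribute to $\Delta_r^{d+1}f(n)$. Therefore
\[
r^{d+1}\varphi(y)\le\Delta_r^{d+1}f(n)<2^d.
\]
If $r\ge n$, the left side is at least $y\varphi(y)/(d+2)$, which is impossible for large $n$ by (A1). Hence $r<n$. Then $\varphi(y)\ge\varphi(n)/(d+2)$ by \eqref{slow}, and so $r<4R(n)$. For large $\nu$, it follows that $\cQ_r$ can meet $\cI_\nu$ only if $r\le5R(N_\nu)$.

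Uniformly for $r$ in this range,
\[
\#(\cQ_r\cap\cI_\nu)/L_\nu=V\bigl((r/R(N_\nu))^{d+1}\bigr)+o(1).
\]
Indeed, a sequence of counterexamples would have a subsequence along which $r/R(N_\nu)$ converges, contrary to Proposition~\ref{local} and the continuity of $V$. Summing over $r$ gives a Riemann sum:
\[
\sum_{r\ge1}\#(\cQ_r\cap\cI_\nu)\sim\kappa_{k,d}L_\nu R(N_\nu)\sim\kappa_{k,d}\int_{\cI_\nu}R(x)\,dx.
\]

Now $T(N)$ counts the pairs $(n,r)$ with $n\in\cQ_r$ and $n+(k-1)r\le N$. Those with $n$ below a fixed large constant number $O(N)$. For larger $n$, replacing the last condition by $n\le N$ adds $O(R(N)^2)=O(N)$ pairs. The block containing $N$ contributes $o(NR(N))$. All three errors are negligible by \eqref{size}, and summing over the remaining blocks proves the theorem.
\end{proof}

The next proof is independent of Proposition~\ref{local}. It counts carries by a telescoping sum, as one does for Beatty sequences.

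\begin{proof}[Proof of Theorem~$\ref{speed}$]
Put $K=k-1\ge2$ and $\psi(v)=\max\{0,1-K\|v\|\}$, where $\|v\|$ is the distance from $v$ to $\Z$. The points at which $2Krf'(x)\in\Z$ cut $(x_0,N)$ into $O(f'(N))$ open intervals $\cJ$. On each $\cJ$ we have $rf'=m+\sigma\theta$, where $m\in\Z$ and $\sigma=\pm1$ are constant and $\theta=\|rf'\|\in(0,1/2)$. Moreover, either $\theta>1/K$ throughout $\cJ$, or $\theta<1/K$ throughout $\cJ$.

Consider the integers $n$ with $[n,n+rK]\subset\cJ$; this omits $O(1)$ integers per interval. Put $z_j=f(n+rj)-mj$. By the mean value theorem, each $\sigma(z_{j+1}-z_j)$ with $0\le j<K$ is a value of $\theta$ on $\cJ$. So $(z_j)_{j=0}^K$ is monotone and $|z_2-z_0|<1$. If the integers $\fl{z_j}$ have a common difference, it must therefore be $0$. Thus $n\in\cQ_r$ if and only if $\fl{z_K}=\fl{z_0}$.

If $\theta>1/K$ on $\cJ$, then $|z_K-z_0|>1$, so $n\notin\cQ_r$; also $\psi(rf'(n))=0$. Otherwise $|z_K-z_0|<1$, and the indicator of $n\in\cQ_r$ equals
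\[
1-\sigma(\fl{z_K}-\fl{z_0})=\psi(rf'(n))+O(\varphi(n))+\sigma\bigl(\{f(n+rK)\}-\{f(n)\}\bigr).
\]
The last term telescopes to $O(1)$ on each $\cJ$. Since $\sum_{x_0\le n\le N}\varphi(n)\ll f'(N)$ and $\psi$ is Lipschitz,
\[
\#(\cQ_r\cap[1,N])=\int_{x_0}^N\psi(rf'(x))\,dx+O(f'(N)).
\]
The periodic function $\psi$ has mean $1/K$, so $\psi-1/K$ has a bounded primitive $\Psi$. As $1/\varphi$ increases, integration by parts gives
\[
\int_{x_0}^N\Bigl(\psi(rf'(x))-\frac1K\Bigr)dx=\int_{x_0}^N\frac{d\Psi(rf'(x))}{r\varphi(x)}\ll\frac1{\varphi(N)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{gaps}$]
Suppose not. Then for each $C\in\N$ there is an integer $N\ge x_0$ with $N\varphi(N)\ge C^2$ such that $\cQ_r$ misses $[N,N+C/\varphi(N)]$. Take $L=\lceil C/\varphi(N)\rceil$ and let $C\to\infty$. Condition \eqref{range} holds with $t=0$, so Proposition~\ref{local} gives $V(0)=0$. This contradicts Lemma~\ref{volume}.
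\end{proof}

\section{Future work}

The proof of Theorem~\ref{speed} uses the fact that a monotone sequence is constant as soon as its two ends agree. We do not know a substitute for this fact in higher degree.

\begin{question}
For $d\ge2$ and $f(x)=x^\alpha$, what is the true size of the error in Theorem~$\ref{density}$?
\end{question}

The positive-density and prime-number problems in \cite[Section~6]{SY} are not addressed here, nor are the lower bounds for gaps in the appendix of that paper.

\end{document}
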